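\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{theo_nn}{Theorem}
\newtheorem*{prop_nn}{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Finiteness of topological entropy on compact Berkovich spaces}
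\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every analytic self-map of a compact Berkovich space, over any
non-archimedean field, has finite topological entropy. This was known for
projective varieties and for affinoid spaces. More generally, a compact
invariant set has finite entropy as soon as the map is defined on a
neighbourhood of it for the Berkovich topology. We show by an example in the
bidisc that being defined on an analytic domain which contains the set is not
enough.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivations}
A holomorphic self-map of a compact complex manifold has finite topological
entropy, simply because it is Lipschitz \cite{Bow}. Over a complete
non-archimedean field $k$, the natural compact spaces are those of
V.~Berkovich \cite{Ber90,Ber93}, and one can ask the same question. Does an
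analytic self-map of a compact $k$-analytic space have finite entropy?

The Lipschitz argument is of no help, because a disc may contain infinitely
many disjoint discs of a given smaller radius. Suppose that $k$ is
algebraically closed, let $0<|\pi|<1$, and let $c_1,\ldots,c_q\in k^\circ$ have
distinct reductions. On the unit disc, the polynomial
\begin{equation}\label{shift}
\pi^{-1}(x-c_1)\cdots(x-c_q) \tag{$*$}
\end{equation}
has Lipschitz constant $|\pi|^{-1}$ whatever $q$ is, and it induces a full
shift on $q$ symbols. A bound for the entropy must therefore involve some kind
of degree, and it is not clear what the degree of a power series map should be.

\subsection*{Entropy on Berkovich spaces}
C.~Favre and J.~Rivera-Letelier \cite{FRL} proved that a rational map of degree
$q$ has entropy at most $\log q$ on the Berkovich projective line. In higher
dimension the following is due to C.~Favre, T.~T.~Truong and J.~Xie.

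\begin{theo_nn} \cite{FTX}
\begin{enumerate}
\item The entropy of a dominant rational self-map of a projective $k$-variety
is at most the logarithm of its largest dynamical degree.
\item A surjective endomorphism which extends to a projective model over
$k^\circ$ has entropy zero.
\item An analytic self-map of an affinoid space has entropy zero.
\end{enumerate}
\end{theo_nn}

The proof of (1) follows M.~Gromov \cite{Gro} and T.-C.~Dinh and N.~Sibony
\cite{DS05}, and needs an ample line bundle. Those of (2) and (3) need a model
on which the map is defined. In general neither is available. This is already
so for proper spaces which are not algebraic, such as most analytic tori, and a
general compact space has in addition a boundary, along which functions need
not overconverge. To our knowledge the question above was open in this
generality.

\subsection*{Results of this text}
We answer the question positively, and in a local form.

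\begin{theo_nn} \textbf{\ref{main}}
Let $k$ be a complete non-archimedean field, $X$ a Hausdorff $k$-analytic
space, $\Omega\subset X$ an open subset and $f:\Omega\to X$ a morphism. If
$E\subset\Omega$ is compact and $f(E)\subset E$, then $\htop(f_{|E})<\infty$.
In particular every analytic self-map of a compact $k$-analytic space has
finite topological entropy.
\end{theo_nn}

The space $X$ is not assumed to be smooth, good, separated or strict, the set
$E$ may meet its boundary, and the valuation of $k$ may be trivial. When $X$ is
compact and $k$ is large enough, we define a growth rate $\lambda(f,E)$ which
replaces the degree, and prove a more precise statement.

\begin{theo_nn} \textbf{\ref{ineq}}
The number $\lambda(f,E)$ is finite, and
$\htop(f_{|E})\leq \dim(X)\log\lambda(f,E)$.
\end{theo_nn}

This bound is zero for self-maps of affinoid spaces, and it is attained by
suitable endomorphisms of $\PP^d$ (example \ref{examples}).

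It is tempting to ask only that $f$ be defined on an analytic domain containing
$E$, that is, to replace the Berkovich topology by the $G$-topology. The theorem
then becomes false.

\begin{prop_nn} \textbf{\ref{counter}}
Let $k$ be algebraically closed and non-trivially valued. There exist an
affinoid domain $U$ of the closed bidisc $\B^2$, a morphism $f:U\to\B^2$ and a
compact set $E\subset U$ such that $f(E)\subset E$ and $\htop(f_{|E})=\infty$.
\end{prop_nn}

\subsection*{Ideas behind the proofs}
We measure a model function $u$ by writing it as a difference $p-q$ of
plurisubharmonic (psh) model functions and looking at the size of $p$ and $q$.
Unlike the degree of a truncated power series, this quantity behaves well at
the boundary. A gluing argument shows that it grows at most exponentially for
$u\circ f^n$, at a rate which does not depend on $u$. The argument needs
neighbourhoods with many psh functions, and we construct these even at points
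which have no affinoid neighbourhood.

One then has to count the sign conditions realized by $N$ functions of size
$M$. On a projective variety intersection theory gives a bound which is
polynomial in $NM$. On the closed disc there is no such bound. However, every
point lies in the interior of a fibre over a larger ground field, and every
Radon measure charges the interior of one such fibre. So the polynomial bound
holds outside a set of arbitrarily small measure, and the variational principle
allows us to conclude.

\subsection*{Organisation of the paper}
Section \ref{sec1} deals with psh model functions, and section \ref{sec2} with
sign conditions. There is no dynamics in these two sections. In section
\ref{sec3} we prove the finiteness theorem, and in section \ref{sec4} we give
the counterexample.

\subsection*{Contribution of this text}
Several ingredients come from earlier work. Bounding the entropy by a number of
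irreducible components of a special fibre is the method of \cite{FTX}. That
paper also uses the variational principle together with the atomicity of
measures on Noetherian spaces, which goes back to W.~Gignac \cite{Gig}. Our
norm imitates the norm on d.s.h.\ functions of \cite{DS06}. Lemma \ref{glue} is
a form of results of W.~Gubler and F.~Martin \cite{GM}, and the blow-ups of
proposition \ref{enough} are in the spirit of W.~L\"utkebohmert \cite{Lut}.
Proposition \ref{countproj} is an analogue for model functions of the bounds of
\cite{RBG,BP}, and its proof adapts that of the domination principle in
\cite{BFJ}. The new points are propositions \ref{enough}, \ref{count} and
\ref{growth}, and the counterexample. We do not improve the bound of \cite{FTX}
for projective varieties, and we do not consider meromorphic maps.

\section{Differences of plurisubharmonic functions}\label{sec1}

Until section \ref{anyfield}, the field $k$ is complete and algebraically
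closed, and $|k^\times|=\R_+^*$. Every $k$-analytic space is then strict. We
denote by $\tilde k$ the residue field. Compact spaces are Hausdorff, and
\emph{domain} means compact analytic domain. In a compact space every compact
subset has a basis of neighbourhoods which are domains.

\subsection{Model functions}
Let $Y$ be a compact $k$-analytic space. A \emph{model} of $Y$ is a
quasi-compact admissible formal $k^\circ$-scheme $\fY$ with generic fibre $Y$.
Its special fibre $\fY_s$ is of finite type over $\tilde k$. The reduction map
$\red:Y\to\fY_s$ is surjective, and the preimage of a closed subset is open.

We use Raynaud's theory freely (\cite{BL}, \cite[1.6]{Ber93}). Models exist,
and the admissible blow-ups of one of them are cofinal. On a sufficiently high
model, a given domain is the generic fibre of an open formal subscheme, and a
given morphism to the generic fibre of another formal scheme extends. An
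admissible blow-up of an open formal subscheme extends to the whole model.

A \emph{vertical divisor} on $\fY$ is given by a finite open covering
$\{\fU_\alpha\}$ and invertible functions $g_\alpha$ on the generic fibres of
the $\fU_\alpha$, such that $g_\alpha/g_\beta$ is a unit on
$\fU_\alpha\cap\fU_\beta$. The functions $-\log|g_\alpha|$ glue to a continuous
function on $Y$, and the functions obtained in this way are the \emph{model
functions}. The following facts are standard (\cite[\S 7]{Gub},
\cite[\S 2]{GM}).
\begin{enumerate}[(a)]
\item Model functions form a group which contains the constants and is stable
under $\max$ and $\min$. They are stable under pull-back and ground field
extension. A function is a model function if it is so on each member of a
finite covering by domains.
\item If $u\geq0$, a divisor defining $u$ becomes effective on sufficiently
high models. Hence a model function $u$ determines its divisor $D_u$ on
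sufficiently high models. When $D_u$ is effective, $u(y)>0$ if and only if
$\red(y)\in\supp D_u$. In particular, if $\min(u,v)=0$, then $D_u$ and $D_v$ are
effective with disjoint supports on sufficiently high models.
\item Rational multiples of model functions are dense in $C^0(Y)$. By
truncation, for disjoint compact sets $A,B\subset Y$ there is a model function
$Y\to[0,1]$ equal to $1$ near $A$ and to $0$ near $B$.
\end{enumerate}

We write line bundles additively, identify a vertical divisor with its line
bundle, and keep the same letter for pull-backs. A line bundle on a $\tilde
k$-scheme $T$ of finite type is \emph{nef} if it has non-negative degree on $C$
for every morphism from a smooth proper connected curve $C$ to $T$.

\begin{defi}
Let $\theta$ be a line bundle on a model of $Y$. A model function $u$ is
\emph{$\theta$-psh} if $\theta+D_u$ is nef on the special fibre of sufficiently
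high models. When $\theta=0$ we say that $u$ is \emph{psh}.
\end{defi}

\begin{rem}\label{pull}
The sum of a $\theta$-psh and a $\theta'$-psh function is
$(\theta+\theta')$-psh, and psh functions are stable under pull-back. They are
also stable under extension of the ground field. Indeed, a smooth proper curve
over an extension of $\tilde k$, together with its map to $\fY_s$, can be spread
out and specialized to $\tilde k$ without changing degrees.
\end{rem}

\subsection{Gluing}

\begin{lemme}\label{glue}
Let $Y'\subset Y$ be a domain. Let $\varphi$ be $\theta$-psh on $Y$ and $\psi$
be $\theta$-psh on $Y'$, and assume that $\psi<\varphi$ on the topological
boundary of $Y'$ in $Y$. Then the function $\chi$ equal to $\max(\varphi,\psi)$
on $Y'$ and to $\varphi$ elsewhere is a $\theta$-psh model function.
\end{lemme}

\begin{proof}
The compact set $\{y\in Y' \mid \psi(y)\geq\varphi(y)\}$ lies in the topological
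interior of $Y'$. So there is a domain $Y''$ disjoint from it with
$Y=Y'\cup Y''$. As $\chi=\varphi$ on $Y''$, $\chi$ is a model function.

Choose a model $\fY$ high enough that $Y'$ comes from an open subscheme $\fY'$,
that $D_{\chi-\varphi}$ is effective on $\fY$ and that $D_{\chi-\psi}$ is
effective on $\fY'$. The support $\Sigma$ of $D_{\chi-\varphi}$ is contained in
$\fY'_s$ and does not meet that of $D_{\chi-\psi}$. Let $C\to\fY_s$ be a proper
curve. If its image is not contained in $\Sigma$, then
$\deg_C(\theta+D_\chi)\geq\deg_C(\theta+D_\varphi)\geq0$. Otherwise
$\deg_C(\theta+D_\chi)=\deg_C(\theta+D_\psi)\geq0$.
\end{proof}

Taking $Y'=Y$, we see that $\theta$-psh functions are stable under $\max$.

\begin{defi}
For a model function $u$ on $Y$ we set
\[ \|u\|_Y=\inf\{M \mid u=p-q \text{ with } p,q \text{ psh on } Y
\text{ and } |p|,|q|\leq M\}\in[0,\infty]. \]
We say that $Y$ \emph{has enough psh functions} if $\|u\|_Y<\infty$ for all $u$.
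\end{defi}

The identity $\max(p-q,p'-q')=\max(p+q',p'+q)-(q+q')$ gives
\begin{equation}\label{maxnorm}
\|\max(u,v)\|_Y\leq\|u\|_Y+\|v\|_Y .
\end{equation}

\subsection{Neighbourhoods with enough psh functions}

\begin{lemme}\label{affinoid}
An affinoid space has enough psh functions.
\end{lemme}

\begin{proof}
A model function $u$ is defined on an admissible blow-up of an affine model.
The ideal which has been blown up gives a vertical divisor $A$ which is ample on
the special fibre. For $e$ large, $eA$ and $eA+D_u$ are nef.
\end{proof}

For good spaces the next result follows from this lemma. In general we shall
shrink the space until an ample class of the special fibre becomes vertical.

\begin{prop}\label{enough}
Every point $x$ of a compact space $X$ has a neighbourhood which is a domain
with enough psh functions.
\end{prop}

\begin{proof}
Let $\fX$ be a model of $X$. Every coherent ideal of $\fX_s$ is the image of a
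coherent open ideal of $\fX$. Indeed, lift generators on finitely many affine
charts and add an element $\varpi\in k$ with $|\varpi|<1$. The resulting ideals
glue when $|\varpi|$ is close enough to $1$.

Step 1. Let $V\subset\fX_s$ be the closure of $\eta=\red(x)$, with its reduced
structure. Cover $V$ by finitely many non-empty affine open sets $V_\alpha$, and
let $t_1,\ldots,t_N\in\tilde k(V)$ be a list containing generators of each
algebra $\cO(V_\alpha)$. Set $P=(\PP^1_{\tilde k})^N$ and $H=\cO(1,\ldots,1)$,
and let $V'\subset V\times P$ be the closure of the graph of $(t_i)$. A point of
$V'$ above $V_\alpha$ is determined by its image in $P$, so $V'\to P$ is
quasi-finite.

Let $\mathfrak d\subset\cO_V$ be the ideal of common denominators of the $t_i$,
and $J=\mathfrak d\prod_i(\mathfrak d+t_i\mathfrak d)$. Lift the preimage of $J$
in $\cO_{\fX_s}$ to an open ideal, and let $\fX_1\to\fX$ be its blow-up. This is
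an isomorphism above $\eta$. On the reduced closure $V_1$ of $\eta$ in
$\fX_{1,s}$ the ideal $J$ is locally principal and non-zero, hence invertible.
So each $t_i$ defines a morphism $V_1\to\PP^1$, and $V_1\to V$ factors through
$V'$.

Step 2. Lift the ideal of $V_1$ to an open ideal $I$ of $\fX_1$. The function
$|I|$, given locally by the maximum of the absolute values of generators, is
continuous, and $|I|(x)<1$. Choose $\pi\in k$ with $|I|(x)<|\pi|<1$, and let
$\fX_2$ be the open part of the blow-up of $I+(\pi)$ where $\pi$ generates this
ideal. Its generic fibre $\{|I|\leq|\pi|\}$ is a neighbourhood of $x$. Since $I$
vanishes on $\fX_{2,s}$, we get morphisms $\fX_{2,s}\to V_1\to V'\to P$.

Step 3. Choose a section of $H$ on $\fX_{2,s}$ which does not vanish at the
reduction of $x$. Write it in local trivializations on finitely many affine
charts, and lift these expressions to functions $\sigma_\beta$ on $\fX_2$. There
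is $\varpi$ with $0<|\varpi|<1$ such that, locally on the overlaps,
\[ \sigma_\beta\equiv h_{\beta\gamma}\,\sigma_\gamma \pmod{\varpi}, \]
where the units $h_{\beta\gamma}$ lift the transition functions of $H$. Choose
$\pi'$ with $|\varpi|<|\pi'|<1$. The ideals $(\sigma_\beta,\pi')$ glue, and we
blow them up. Where $\sigma_\gamma$ generates the ideal, $\pi'/\sigma_\gamma$ is
regular, so that
$\sigma_\beta/\sigma_\gamma\equiv h_{\beta\gamma}$ modulo $\varpi/\pi'$.
Hence the loci where the $\sigma_\beta$ generate glue to an open formal
subscheme $\fW$ of the blow-up. On $\fW$ the $\sigma_\beta$ define a vertical
divisor $D$ whose restriction to $\fW_s$ is isomorphic to $H$. The generic fibre
$W$ of $\fW$ is defined by $|\sigma_\beta|\geq|\pi'|$. As $|\sigma_\beta(x)|=1$,
it is a neighbourhood of $x$.

Step 4. Let $u$ be a model function on $W$, defined on an admissible blow-up
$\fW'$ of $\fW$. The morphism $\fW'\to\fX$ is a composite of admissible blow-ups
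and open immersions. So there is a vertical divisor $A$ on $\fW'$ which is
relatively ample for $\fW'_s\to V$. We claim that if $L$ is a line bundle on
$\fW'_s$, then for every large enough $e$ there is $e'$ such that $L+eA+e'H$ is
nef.

Since $H$ is nef, we are free to increase $e'$. We prove the claim on every
reduced closed subscheme $T\subset\fW'_s$ by Noetherian induction, and may
assume that $T$ is integral. Let $S$ be the closure of its image in $V'$, and
choose $\alpha$ such that the generic point of $S$ lies above $V_\alpha$. The
part of $S$ which does not lie above $V_\alpha$ has smaller dimension. Since
$V'\to P$ is quasi-finite, some section $\tau$ of a multiple of $H$ on $P$
vanishes on this part without vanishing on $S$. The non-empty open set
$T_\tau=\{\tau\neq0\}\subset T$ maps to the affine scheme $V_\alpha$, so $A$ is
ample on it. For $e$ large, $L+eA$ is generated on $T_\tau$ by finitely many
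sections, and these extend to $T$ after multiplication by a power of $\tau$.
Hence, for $e'$ large, $L+eA+e'H$ has non-negative degree on every curve of $T$
which meets $T_\tau$. The induction hypothesis for $T\setminus T_\tau$ takes
care of the other curves.

Applying the claim to $L=0$ and $L=D_u$, we find $e$ and $e'$ such that the
vertical divisors $eA+e'D$ and $D_u+eA+e'D$ are nef. So $\|u\|_W<\infty$.
\end{proof}

\section{Counting sign conditions}\label{sec2}

If $u_1,\ldots,u_N$ are real functions, their \emph{pattern} at a point $x$ is
the set $\{i \mid u_i(x)>0\}$.

\subsection{Projective varieties}
Let $Z\subset\PP^r_k$ be an integral projective variety of dimension $m$ and
degree $\delta$. Let $\cZ_0$ be its closure in $\PP^r_{k^\circ}$ and
$\theta=\cO(1)$. As models of $Z^{\mathrm{an}}$ we use the completions of the
blow-ups $\cZ$ of $\cZ_0$ along finitely generated ideals supported in the
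special fibre. Such a $\cZ$ is flat and projective over $k^\circ$, and carries a
vertical divisor $A$ such that $e\theta+A$ is ample for $e$ large. In
particular:

\begin{rem}\label{diffproj}
Every model function on $Z^{\mathrm{an}}$ is a difference of two
$e\theta$-psh functions, for some integer $e\geq1$.
\end{rem}

The special fibre $\cZ_s$ has pure dimension $m$. Let $m_V$ be the multiplicity
of its irreducible component $V$. Since Euler characteristics are constant in
flat families, for every integer $L$ and every vertical divisor $D$ we have
\begin{equation}\label{mass}
\sum_V m_V\,\big((L\theta+D)^m\cdot V\big)=L^m\delta .
\end{equation}
If $L\theta+D$ is nef, all the terms are non-negative integers. By homogeneity,
\eqref{mass} and lemma \ref{glue} extend to rational multiples of model
functions.

\begin{lemme}\label{domination}
Let $M\geq1$ be an integer and let $a_1,b_1,\ldots,a_N,b_N$ be $M\theta$-psh
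model functions. There is a set $\Sigma\subset Z^{\mathrm{an}}$ with at most
$(NM)^m\delta$ elements such that for every $z\in Z^{\mathrm{an}}$ there is
$y\in\Sigma$ satisfying, for all $i$,
\[ a_i(z)>b_i(z)\Rightarrow a_i(y)\geq b_i(y), \qquad
   a_i(z)<b_i(z)\Rightarrow a_i(y)\leq b_i(y). \]
\end{lemme}

\begin{proof}
Set $L=NM$ and $\varphi=\sum_i\max(a_i,b_i)$, which is $L\theta$-psh. For an
$L\theta$-psh function $w$, we write $w^m\cdot V$ for
$(L\theta+D_w)^m\cdot V$. Choose a model $\cZ$ on which all the $a_i$, $b_i$ and
$\max(a_i,b_i)$ are defined, and on which $\max(a_i,b_i)-a_i$ and
$\max(a_i,b_i)-b_i$ have effective divisors. Let $V_1,\ldots,V_s$ be the
components of $\cZ_s$ with $\varphi^m\cdot V_j>0$. By \eqref{mass},
$s\leq L^m\delta$. Let $G_j$ be the non-empty compact set of points which reduce
to the generic point of $V_j$. We pick one point in each $G_j$, and call
$\Sigma$ the resulting set.

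Given $z$, let $\psi$ be the sum over $i$ of $a_i$ if $a_i(z)\geq b_i(z)$, and
of $b_i$ otherwise. Then $\psi$ is $L\theta$-psh, $D_{\varphi-\psi}$ is
effective on $\cZ$, and $\psi(z)=\varphi(z)$. It suffices to show that
$\psi=\varphi$ at some point of $\Sigma$.

Suppose not. Then $V_1,\ldots,V_s$ lie in the support of $D_{\varphi-\psi}$, so
there is $\varepsilon>0$ with $\varphi-\psi>2\varepsilon$ on
$G_1\cup\cdots\cup G_s$. A component $V_0$ through $\red(z)$ does not lie in
this support. So $\varphi^m\cdot V_0=0$, and $\varphi=\psi$ on the set $G_0$ of
points above its generic point. Let $\rho\leq\varphi$ be a rational multiple of
a model function such that $L\theta+D_\rho$ is ample on $\cZ_s$. Choose a
rational number $0<t<1/2$ with $t(\varphi-\rho)<\varepsilon$, and set
\[ \psi'=(1-t)\psi+t\rho+\varepsilon,\qquad \chi=\max(\varphi,\psi'). \]
Then $L\theta+D_{\psi'}$ is ample on $\cZ_s$, and $\chi$ is $L\theta$-psh.
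Moreover $\psi'<\varphi$ on $G_1\cup\cdots\cup G_s$ and $\psi'>\varphi$ on
$G_0$.

Let $\cZ'\to\cZ$ be a model on which $D_{\chi-\varphi}$ and $D_{\chi-\psi'}$ are
effective with disjoint supports. A component $V'$ of $\cZ'_s$ with
$\varphi^m\cdot V'>0$ dominates some $V_j$ with $j\geq1$. It therefore lies in
the support of $D_{\chi-\psi'}$ and misses that of $D_{\chi-\varphi}$, so
$\chi^m\cdot V'=\varphi^m\cdot V'$. In the same way, a component $V'_0$ which
dominates $V_0$ satisfies
\[ \chi^m\cdot V_0'=\psi'^{\,m}\cdot V_0'>0=\varphi^m\cdot V_0' . \]
The sum \eqref{mass} on $\cZ'$ is thus larger for $\chi$ than for $\varphi$, a
contradiction.
\end{proof}

\begin{prop}\label{countproj}
With the same hypotheses, the functions $a_i-b_i$ have at most $(2NM)^m\delta$
patterns on $Z^{\mathrm{an}}$.
\end{prop}

\begin{proof}
Choose one point for each pattern. Let $\varepsilon>0$ be such that all the
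positive values of the $a_i-b_i$ at these points exceed $2\varepsilon$. Apply
lemma \ref{domination} to the $2N$ pairs $(a_i,b_i+\varepsilon)$ and
$(a_i,b_i+2\varepsilon)$. If $i$ belongs to the pattern of the chosen point $z$
but not to that of $z'$, the associated points of $\Sigma$ satisfy
$(a_i-b_i)(y)\geq2\varepsilon$ and $(a_i-b_i)(y')\leq\varepsilon$. So
$y\neq y'$.
\end{proof}

\subsection{From projective varieties to compact spaces}
No bound of this kind holds on the whole of a space with boundary. On the
closed disc, the functions $1+\max(\log|g|,-1)$ with $g\in k^\circ[x]$ have norm
at most $1$, and by interpolation $N$ of them can have $2^N$ patterns. The next
statement is the substitute we need. Radon measures are finite and positive.

\begin{prop}\label{count}
Let $X$ be a compact space of dimension $d$, $\fX$ a model of $X$, and $\mu$ a
non-zero Radon measure on $X$. There exist $\eta\in\fX_s$, a compact set
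$S\subset\red^{-1}(\eta)$ with $\mu(S)>0$, and a constant $c$ with the following
property. Let $N,M\geq1$ be integers, and for $i=1,\ldots,N$ let $u_i$ be a
model function on a domain $W_i\supset\red^{-1}(\eta)$ with $\|u_i\|_{W_i}<M$.
Then the $u_i$ have at most $c(NM)^d$ patterns on $S$.
\end{prop}

\begin{proof}
Step 1. Let $V\subset\fX_s$ be minimal among the closed subsets with
$\mu(\red^{-1}V)>0$. It is irreducible, and we let $\eta$ be its generic point.
The sets $\red^{-1}(V')$, for $V'\subsetneq V$ closed, are open and of measure
zero. By inner regularity their union has measure zero, so
$\mu(\red^{-1}(\eta))>0$.

Step 2. Let $\fU$ be an affine open neighbourhood of $\eta$, with generic fibre
$U$, and let $s_1,\ldots,s_r$ be topological generators of $\cO(\fU)$ over
$k^\circ$. We number them so that $s_1,\ldots,s_l$ give a transcendence basis of
$\tilde k(\eta)$ over $\tilde k$. Then $(s_1,\ldots,s_l):U\to\B^l$ sends
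$\red^{-1}(\eta)$ to the Gauss point $\gamma$. Let $K$ be the completed
algebraic closure of $\cH(\gamma)$, and let $F$ be the base change to $K$ of the
fibre $U_\gamma$. It is a Zariski-closed subspace of $U_K$, and $F\to U_\gamma$
is a continuous surjection of compact spaces.

Let $F^\circ\subset F$ be the preimage of $\red^{-1}(\eta)$, and let
$z\in F^\circ$. The residue classes of the $s_i(z)$ are algebraic over
$\tilde K$, so they lie in $\tilde K$. Hence there are $\sigma_i\in K^\circ$
with $|(s_i-\sigma_i)(z)|<1$ for all $i$. The open subset of $F$ defined by
these inequalities is contained in $F^\circ$, and it is a Zariski-closed
subspace of an open polydisc. So $F^\circ$ is open in $F$ and has no boundary
over $K$. By the Hahn--Banach theorem the restriction of $\mu$ to $U_\gamma$
lifts to a Radon measure $\nu$ on $F$, and $\nu(F^\circ)>0$.

Step 3. Let $F'\subset F$ be minimal among the reduced Zariski-closed subspaces
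with $\nu(F'\cap F^\circ)>0$. As $K$ is algebraically closed, $F'$ is
quasi-smooth outside a nowhere dense Zariski-closed subset. So the quasi-smooth
locus $F''$ of $F'\cap F^\circ$ has positive measure. It has no boundary, hence
is smooth (see \cite[chapters 2 and 5]{Duc} for these facts). By inner
regularity there is a point $z\in F''$ all of whose neighbourhoods in $F''$ have
positive measure.

Near $z$ there is an \'etale map from $F''$ to the analytic affine space of some
dimension $m\leq d$. Let $z'$ be the image of $z$. By \cite[3.4.1]{Ber93} the
germ $(F'',z)$ is determined by the finite separable extension
$\cH(z)/\cH(z')$. The residue field of the point of the scheme $\mathbb A^m_K$
below $z'$ is dense in $\cH(z')$. By Krasner's lemma, this extension is thus
also realized by a point of an algebraic \'etale covering of a Zariski-open
subset of $\mathbb A^m_K$. Consequently we can identify an open neighbourhood
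$O$ of $z$ in $F''$ with an open subset of $Z^{\mathrm{an}}$, where $Z$ is an
integral projective $K$-variety of dimension $m$.

Step 4. The field $K$ satisfies our standing assumptions, and we use for $Z$ the
notation $\theta,\delta$ introduced above. Let $Y'\subset O$ be a domain which
is a neighbourhood of $z$, and $\iota:Y'\to X$ the natural map. Its image lies
in $\red^{-1}(\eta)$. Let $v:Z^{\mathrm{an}}\to[0,1]$ be a model function equal
to $1$ near $z$ and supported in the interior of $Y'$. By remark \ref{diffproj},
$v=a-b$ where $a$ and $b$ are $e\theta$-psh. We set $S=\iota(\{v=1\})$. This is
a compact set, and $\mu(S)\geq\nu(\{v=1\})>0$.

Let $p$ be a psh function with $|p|\leq M$ on a domain containing
$\red^{-1}(\eta)$. By remark \ref{pull}, $p\circ\iota$ is psh on $Y'$. So
\[ \varphi=3Mb-M \qquad\text{and}\qquad \psi=p\circ\iota+3Ma-3M \]
are $3Me\theta$-psh, on $Z^{\mathrm{an}}$ and on $Y'$ respectively. Their
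difference $\psi-\varphi=p\circ\iota+M-3M(1-v)$ is negative where $v=0$ and
non-negative where $v=1$. Lemma \ref{glue} gives a $3Me\theta$-psh function
$\hat p$ on $Z^{\mathrm{an}}$ which equals $p\circ\iota+3Ma-3M$ on $\{v=1\}$.

Now write $u_i=p_i-q_i$ with $p_i,q_i$ psh and bounded by $M$. On $\{v=1\}$ we
have $u_i\circ\iota=\hat p_i-\hat q_i$. By proposition \ref{countproj}, the
$u_i$ have at most $(6eNM)^m\delta$ patterns on $S$.
\end{proof}

\section{Finiteness of the entropy}\label{sec3}

In sections \ref{secgrowth} and \ref{secineq}, $X$ is a compact space of
dimension $d$, $\Omega\subset X$ is open, $f:\Omega\to X$ is a morphism, and
$E\subset\Omega$ is a non-empty compact set with $f(E)\subset E$.

\subsection{Growth under iteration}\label{secgrowth}

\begin{defi}\label{deflambda}
We denote by $\lambda(f,E)$ the infimum of the numbers $\lambda\geq1$ for which
$X$ has a finite covering by affinoid domains $W$ with the following property.
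For every model function $u$ on $X$, there are model functions $v_n$ on $W$ such
that $v_n=u\circ f^n$ on $E\cap W$ and $\|v_n\|_W=O(\lambda^n)$.
\end{defi}

The implied constant may depend on $u$, but $\lambda$ may not. To find such a
$\lambda$, we show that finitely many model functions control all the others.

By proposition \ref{enough} and compactness, there are domains $X_1,\ldots,X_r$
with enough psh functions whose topological interiors cover $X$. We fix model
functions $\chi_j:X\to[0,1]$, supported in the interior of $X_j$, such that
$\max_j\chi_j=1$.

Let $Y$ be a compact space, $g:Y_g\to X$ a morphism defined on an open subset of
$Y$, and $A$ a subset of $Y_g$. Let $u\geq0$ be a model function on $X$. A
\emph{minorant} of $u$ along $g$ is a model function $v\geq0$ on $Y$ such that
\[ \supp v\subset Y_g,\qquad v\leq u\circ g \text{ on } Y_g,\qquad
   v=u\circ g\text{ on } A. \]
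We denote by $N_g(u)\in[0,\infty]$ the infimum of $\|v\|_Y$ over all minorants.
When $A=Y_g=Y$ this is just $\|u\circ g\|_Y$.

\begin{lemme}\label{control}
For every model function $u\geq0$ on $X$ there is a constant $C_u$ such that,
for all $(Y,g,A)$ as above,
\[ N_g(u)\leq C_u\big(1+\max_j N_g(\chi_j)\big). \]
\end{lemme}

\begin{proof}
There is an integer $M\geq1$, depending only on $u$, such that on each $X_j$ we
can write $u=p_j-q_j$ with $p_j,q_j$ psh and $0\leq q_j\leq p_j\leq M$. Let
$L>\max_jN_g(\chi_j)$ be a real number.

Fix $j$, and choose a minorant $v=a-b$ of $\chi_j$, with $a,b$ psh on $Y$ and
$|a|,|b|\leq L$. Then $0\leq v\leq1$, and $g$ sends the compact set $\supp v$
into the interior of $X_j$. Let $Y'\subset g^{-1}(X_j)$ be a domain which is a
neighbourhood of $\supp v$. We define on $Y'$
\[ P=\max\big(p_j\circ g-2M(1-v),\,0\big),\qquad
   Q=\max\big(q_j\circ g-2M(1-v),\,0\big), \]
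and extend these functions by zero to $Y$. On $Y'$ we have
\[ P+2Mb=\max\big(p_j\circ g+2Ma-2M,\ 2Mb\big), \]
and the first term is smaller than the second where $v=0$. By lemma \ref{glue},
$P+2Mb$ is psh on $Y$, and so is $Q+2Mb$. Hence $v_j=P-Q$ is a model function
with $\|v_j\|_Y\leq M+2ML$.

The function $v_j$ vanishes outside $\supp v$, and $0\leq v_j\leq u\circ g$ on
$Y_g$. At a point of $A$ where $\chi_j\circ g=1$ we have $v=1$, so that
$v_j=u\circ g$. Since $\max_j\chi_j=1$, the function $\max_jv_j$ is a minorant
of $u$. By \eqref{maxnorm} its norm is at most $r(M+2ML)$.
\end{proof}

\begin{prop}\label{growth}
The number $\lambda(f,E)$ is finite.
\end{prop}

\begin{proof}
Let $\chi_0:X\to[0,1]$ be a model function equal to $1$ on $E$ and supported in
$\Omega$. For $j=1,\ldots,r$, let $u_j$ be equal to $\min(\chi_0,\chi_j\circ f)$
on $\Omega$ and to $0$ elsewhere. It is a model function, because $X$ is covered
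by a domain contained in $\Omega$ and a domain disjoint from $\supp\chi_0$. We
set $C=1+\max_jC_{u_j}$.

Let $W$ be an affinoid domain of $X$, and let $\Omega_n\subset X$ be the open
set on which $f^n$ is defined, with $\Omega_0=X$. We take $Y=W$,
$Y_g=W\cap\Omega_n$, $g=f^n$ and $A=E\cap W$, and write $N_n$ for $N_g$. Set
$L_n=1+\max_{1\leq j\leq r}N_n(\chi_j)$. By lemma \ref{affinoid}, $L_0$ is
finite.

Let $v$ be a minorant of $u_j$ along $f^n$. Then $f^n$ sends $\supp v$ into
$\supp\chi_0\subset\Omega$, so $\supp v\subset\Omega_{n+1}$. Moreover
$v\leq\chi_j\circ f^{n+1}$ on $W\cap\Omega_{n+1}$, with equality on $E\cap W$.
So $v$ is a minorant of $\chi_j$ along $f^{n+1}$. By lemma \ref{control},
\[ N_{n+1}(\chi_j)\leq N_n(u_j)\leq C_{u_j}L_n . \]
It follows that $L_n\leq C^nL_0$. Using lemma \ref{control} again, we get
$N_n(u)\leq C_uL_0C^n$ for every model function $u\geq0$. Any model function
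becomes non-negative after adding a constant, so $\lambda(f,E)\leq C$.
\end{proof}

\subsection{From growth to entropy}\label{secineq}
We use the variational principle in the following form (\cite{Goo}, see also
\cite[\S 1]{FTX}). The topological entropy of a continuous self-map of a compact
space, metrizable or not, is the supremum of the entropies $h_\mu(f,\xi)$. Here
$\mu$ runs through the invariant Radon probability measures and $\xi$ through
the finite Borel partitions.

\begin{lemme}\label{criterion}
Let $\fX$ be a model of $X$ and $\lambda\geq1$. Assume that for every
$\eta\in\fX_s$ and every model function $u$ on $X$, there are domains
$W_n\supset\red^{-1}(\eta)$ and model functions $v_n$ on $W_n$ such that
$v_n=u\circ f^n$ on $E\cap\red^{-1}(\eta)$ and
$\sup_n\lambda^{-n}\|v_n\|_{W_n}<\infty$. Then
$\htop(f_{|E})\leq d\log\lambda$.
\end{lemme}

\begin{proof}
Let $\mu$ be an invariant Radon probability measure on $E$, which we view as a
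measure on $X$. Let us call a compact set $S$ \emph{thin} if it is contained in
some $\red^{-1}(\eta)$ and satisfies, for some $c$, the bound of proposition
\ref{count}. Choose a countable union $B$ of thin sets of maximal measure. If
$\mu(B)<1$, proposition \ref{count} applied to the restriction of $\mu$ to
$X\setminus B$ contradicts the maximality. So for every $\varepsilon>0$ there is
a finite union $S$ of thin sets with $\mu(S)>1-\varepsilon$.

Let $u_1,\ldots,u_s$ be model functions on $X$, and $\xi$ the partition of $E$
according to their pattern. The atoms of
$\xi_n=\xi\vee\cdots\vee f^{-(n-1)}\xi$ correspond to the patterns of the $ns$
functions $u_j\circ f^i$, $i<n$. By hypothesis, the number $R_n$ of atoms which
meet $S$ is $O\big((n\lambda^n)^d\big)$. There are at most $2^{ns}$ atoms in
all. Conditioning on $S$ and its complement, we find
\[ H_\mu(\xi_n)\leq\log2+\log R_n+\varepsilon\,ns\log2 . \]
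We divide by $n$, let $n\to\infty$ and then $\varepsilon\to0$. This gives
$h_\mu(f,\xi)\leq d\log\lambda$.

Finally let $\zeta=\{B_1,\ldots,B_s\}$ be any finite Borel partition of $E$.
Choose compact sets $C_j\subset B_j$, and model functions $u_j$ equal to $1$ on
$C_j$ and to $0$ on the other $C_i$. The $C_j$ lie in distinct atoms of the
associated partition $\xi$. So $H_\mu(\zeta\,|\,\xi)$ is as small as we wish if
$\mu(\bigcup_j C_j)$ is close enough to $1$. As
$h_\mu(f,\zeta)\leq h_\mu(f,\xi)+H_\mu(\zeta\,|\,\xi)$, we obtain
$h_\mu(f,\zeta)\leq d\log\lambda$.
\end{proof}

\begin{theo}\label{ineq}
The number $\lambda(f,E)$ is finite, and
$\htop(f_{|E})\leq\dim(X)\log\lambda(f,E)$.
\end{theo}

\begin{proof}
The finiteness is proposition \ref{growth}. Let $\lambda>\lambda(f,E)$, and take
a covering as in definition \ref{deflambda}. On a suitable model $\fX$ it comes
from an open covering, so each $\red^{-1}(\eta)$ is contained in one of its
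members. The norms $\|v_n\|_W$ are all finite by lemma \ref{affinoid}, and lemma
\ref{criterion} applies.
\end{proof}

\begin{exem}\label{examples}
(1) Let $X$ be affinoid and $f:X\to X$. If $u=p-q$ with $p,q$ psh, then
$p\circ f^n$ and $q\circ f^n$ are psh, so $\|u\circ f^n\|_X\leq\|u\|_X$. Hence
$\lambda(f,X)=1$, and we recover the vanishing of the entropy proved in
\cite{FTX}.

(2) Let $f$ be an endomorphism of degree $q\geq2$ of $X=\PP^{d,\mathrm{an}}$,
with homogeneous lift $\Phi$. The model function
$G_n(x)=\log|\Phi^n(x)|-q^n\log|x|$, where $|\cdot|$ is the maximum norm, is
$O(q^n)$. If $a$ is $e\theta$-psh, then $a\circ f^n+eG_n$ is
$q^ne\theta$-psh, hence psh on each of the $d+1$ standard polydiscs. By remark
\ref{diffproj}, $\lambda(f,X)\leq q$. If $f$ acts on each affine coordinate by
the polynomial \eqref{shift}, it induces a full shift on $q^d$ symbols, and the
inequality of theorem \ref{ineq} is an equality.
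\end{exem}

\subsection{The case of an arbitrary field}\label{anyfield}
We now drop the assumptions on $k$.

\begin{theo}\label{main}
Let $k$ be a complete non-archimedean field, $X$ a Hausdorff $k$-analytic
space, $\Omega\subset X$ an open subset and $f:\Omega\to X$ a morphism. If
$E\subset\Omega$ is compact and $f(E)\subset E$, then $\htop(f_{|E})<\infty$.
In particular every analytic self-map of a compact $k$-analytic space has
finite topological entropy.
\end{theo}

\begin{proof}
Let $X'$ be a compact analytic domain whose topological interior $O$ contains
$E$. Replacing $X$ by $X'$ and $\Omega$ by $O\cap f^{-1}(O)$, we may assume that
$X$ is compact. Let $k'$ be a complete algebraically closed extension of $k$
with $|k'^\times|=\R_+^*$. The space $X_{k'}$ is compact, and the map
$X_{k'}\to X$ is continuous, surjective and compatible with $f$. So $(E,f)$ is a
factor of $(E',f_{k'})$, where $E'$ is the preimage of $E$. The entropy does not
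increase when one passes to a factor, and that of $(E',f_{k'})$ is finite by
theorem \ref{ineq}.
\end{proof}

\section{A counterexample for the $G$-topology}\label{sec4}

In this section $k$ is algebraically closed and non-trivially valued, and we fix
$\pi\in k$ with $0<|\pi|<1$. We construct a map which evaluates a series that
does not overconverge, and then removes its first terms one at a time. What
remains behaves like a polynomial whose degree is huge compared with the time
spent.

\begin{prop}\label{counter}
There exist an affinoid domain $U$ of $\B^2$, a morphism $f:U\to\B^2$ and a
compact set $E\subset U$ such that $f(E)\subset E$ and $\htop(f_{|E})=\infty$.
\end{prop}

\begin{proof}
Choose inductively prime numbers $a_0<a_1<\cdots$, invertible in $\tilde k$,
such that
\[ \log(a_j-1)\geq j\,\ell_j, \qquad\text{where}\quad
   \ell_j=\sum_{i<j}(a_i+1). \]
The series $h_j(x)=\sum_{i\geq j}\pi^{i-j}x^{a_j+\cdots+a_i}$ belong to
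$k^\circ\{x\}$ and satisfy $h_j=x^{a_j}(1+\pi h_{j+1})$. Let $U$ be the disjoint
union of the following three affinoid domains of $\B^2$, with the following map:
\[
\begin{array}{lll}
U_1=\{|x|=1,\ |y-1|=1\}, & & f(x,y)=(x,\ y/x),\\[3pt]
U_2=\{|x|=1,\ |y-1-\pi|=|\pi|\}, & & f(x,y)=(x,\ (y-1)/\pi),\\[3pt]
U_3=\{|x|=1,\ |y-1-\pi|\leq|\pi|^2\}, & & f(x,y)=(x',\ h_0(x')),
\end{array}
\]
where $x'=(y-1-\pi)/\pi^2$. Let $E$ be the set of points of $U$ whose orbit stays
in $U$. It is compact and $f(E)\subset E$.

Fix $j\geq1$. Let $\zeta$ be a primitive $a_j$-th root of unity, and let $x$
belong to the disc $\Delta_\zeta=\zeta+\pi k^\circ$. Then $|x^e-1|=1$ for
$0<e<a_j$, whereas $|x^{a_j}-1|\leq|\pi|$. Let $i<j$. For $1\leq e\leq a_i$ the
point $\big(x,\,x^e(1+\pi h_{i+1}(x))\big)$ lies in $U_1$. So $f^{a_i}$ sends
$(x,h_i(x))$ to $(x,1+\pi h_{i+1}(x))$. If $i+1<j$, this point lies in $U_2$ and
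is sent to $(x,h_{i+1}(x))$. If $i+1=j$, it lies in $U_3$. Altogether
\[ f^{\ell_j}\big(x,h_0(x)\big)=\big(T(x),h_0(T(x))\big),
   \qquad\text{where}\quad T(x)=\frac{h_j(x)-1}{\pi}. \]

In $k^\circ\{s\}$ we have
$T(\zeta+\pi s)\equiv a_j\zeta^{-1}s+h_{j+1}(\zeta)$ modulo $\pi$. Hence $T$
maps each of the $a_j-1$ disjoint discs $\Delta_\zeta$ bijectively onto
$k^\circ$, and multiplies distances by $|\pi|^{-1}$. The points whose $T$-orbit
stays in these discs form a Cantor set, on which $T$ is conjugate to the full
shift on $a_j-1$ symbols. The map $x\mapsto(x,h_0(x))$ embeds this Cantor set in
$E$, and transforms $T$ into $f^{\ell_j}$. Therefore
\[ \htop(f_{|E})\geq\frac{\log(a_j-1)}{\ell_j}\geq j \]
for every $j\geq1$.
\end{proof}

\begin{thebibliography}{RBG01}

\bibitem[Ber90]{Ber90}
V.~G. Berkovich.
\newblock {\em Spectral theory and analytic geometry over non-Archimedean
fields}.
\newblock American Mathematical Society, 1990.

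\bibitem[Ber93]{Ber93}
V.~G. Berkovich.
\newblock \'Etale cohomology for non-Archimedean analytic spaces.
\newblock {\em Publ. Math. IH\'ES}, 78:5--161, 1993.

\bibitem[BFJ15]{BFJ}
S.~Boucksom, C.~Favre, and M.~Jonsson.
\newblock Solution to a non-Archimedean Monge--Amp\`ere equation.
\newblock {\em J. Amer. Math. Soc.}, 28:617--667, 2015.

\bibitem[BL93]{BL}
S.~Bosch and W.~L\"utkebohmert.
\newblock Formal and rigid geometry I. Rigid spaces.
\newblock {\em Math. Ann.}, 295:291--317, 1993.

\bibitem[Bow71]{Bow}
R.~Bowen.
\newblock Entropy for group endomorphisms and homogeneous spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 153:401--414, 1971.

\bibitem[BP21]{BP}
S.~Basu and D.~Patel.
\newblock VC density of definable families over valued fields.
\newblock {\em J. Eur. Math. Soc.}, 23:2361--2403, 2021.

\bibitem[DS05]{DS05}
T.-C. Dinh and N.~Sibony.
\newblock Une borne sup\'erieure pour l'entropie topologique d'une application
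rationnelle.
\newblock {\em Ann. of Math. (2)}, 161:1637--1644, 2005.

\bibitem[DS06]{DS06}
T.-C. Dinh and N.~Sibony.
\newblock Distribution des valeurs de transformations m\'eromorphes et
applications.
\newblock {\em Comment. Math. Helv.}, 81:221--258, 2006.

\bibitem[Duc18]{Duc}
A.~Ducros.
\newblock Families of Berkovich spaces.
\newblock {\em Ast\'erisque}, 400, 2018.

\bibitem[FRL10]{FRL}
C.~Favre and J.~Rivera-Letelier.
\newblock Th\'eorie ergodique des fractions rationnelles sur un corps
ultram\'etrique.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 100:116--154, 2010.

\bibitem[FTX22]{FTX}
C.~Favre, T.~T. Truong, and J.~Xie.
\newblock Topological entropy of a rational map over a complete metrized field.
\newblock arXiv:2208.00668, 2022.

\bibitem[Gig14]{Gig}
W.~Gignac.
\newblock Measures and dynamics on Noetherian spaces.
\newblock {\em J. Geom. Anal.}, 24:1770--1793, 2014.

\bibitem[GM19]{GM}
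W.~Gubler and F.~Martin.
\newblock On Zhang's semipositive metrics.
\newblock {\em Doc. Math.}, 24:331--372, 2019.

\bibitem[Goo71]{Goo}
T.~N.~T. Goodman.
\newblock Relating topological entropy and measure entropy.
\newblock {\em Bull. London Math. Soc.}, 3:176--180, 1971.

\bibitem[Gro03]{Gro}
M.~Gromov.
\newblock On the entropy of holomorphic maps.
\newblock {\em Enseign. Math. (2)}, 49:217--235, 2003.

\bibitem[Gub98]{Gub}
W.~Gubler.
\newblock Local heights of subvarieties over non-Archimedean fields.
\newblock {\em J. Reine Angew. Math.}, 498:61--113, 1998.

\bibitem[L\"ut90]{Lut}
W.~L\"utkebohmert.
\newblock Formal-algebraic and rigid-analytic geometry.
\newblock {\em Math. Ann.}, 286:341--371, 1990.

\bibitem[RBG01]{RBG}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy.
\newblock On the number of zero-patterns of a sequence of polynomials.
\newblock {\em J. Amer. Math. Soc.}, 14:717--735, 2001.

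\end{thebibliography}

\end{document}
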